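# Heisenberg-Limited Spin Squeezing by Stroboscopic Rydberg Dressing of a Thermal Cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Rydberg dressing can squeeze a thermal cloud of $N$ atoms to $\xi^2\le 60/N$, even when the cloud is inhomogeneous and much larger than the interaction range. The dressing pulses are timed to quarter periods of a harmonic trap, and the only other controls are global rotations. For every $\varepsilon>0$ and large $N$, both the number of pulses and the dressing time in mean-field units are at most $N^{\varepsilon}$. Gap-protected countertwisting of stationary atoms needs a time of order $N^{2/3}\ln N$ in three dimensions. For finite-range interactions, the total duration of our sequence is within a factor $N^\varepsilon$ of the causal limit. The result is an asymptotic theorem for a lossless model and uses no spin-wave approximation.

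---

A clock or field sensor built from $N$ independent atoms has a phase resolution set by projection noise. Spin squeezing multiplies the phase variance by the Wineland parameter $\xi^2$, which can be as small as order $1/N$ [1,2]. With all-to-all interactions, one-axis twisting gives $\xi^2\propto N^{-2/3}$, while two-axis countertwisting reaches the Heisenberg scaling in a mean-field time of order $\ln N$ [1]. We ask how much of this performance survives with short-range interactions.

Rydberg dressing supplies such interactions under optical control [3]. Hines *et al.* applied the dressing light stroboscopically and measured $\xi^2=0.77(9)$ in thermal clouds of 200 atoms [4]. Experiments on Rydberg arrays reached $\xi^2\approx0.4$ [5,6]. Reference [4] identified two limits on its method. The inhomogeneous density caps the squeezing near $\xi^2=0.3$, and even a uniform cloud gives only $\xi^2\propto N_c^{-2/3}$ for $N_c$ interacting neighbors.

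Spin exchange can lift these limits by opening a gap that protects the collective spin [7–10]. The strongest result we know for globally controlled short-range interactions is due to Koyluoglu *et al.* [11]. From spin-wave theory and semiclassical simulation, they find Heisenberg scaling after a time of order $N^{2/d}\ln N$ in $d$ dimensions, and they ask whether the Lieb-Robinson limit can be reached. Later work again finds an algebraic cost in time [12]. Better-connected graphs help [13,14], and tweezer shuffling can emulate one-axis twisting on timescales polynomial in $N$ [13]. Atomic motion is also known to assist squeezing [15,16], and Ref. [4] suggested exploiting it. For dressed atoms the interaction time is the critical cost, because it sets the exposure to Rydberg decay.

In this Letter, we show that this cost can be made smaller than any power of $N$. Pulses a quarter trap period apart couple first the atoms that are close in position and then those that are close in velocity. Together these couplings form an expander graph. On any such graph, we construct a sequence of Ising pulses and global rotations that reproduces all-to-all countertwisting without knowledge of the individual couplings.

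We consider $N$ atoms on classical orbits in a harmonic trap in $d\le3$ dimensions. The trap frequencies are fixed odd multiples of the lowest one, $\omega$. The atoms are drawn independently from a Boltzmann distribution cut off at energy $\kappa k_BT$, and $L$ is the largest orbit radius. A dressing pulse, taken to be instantaneous on the timescale of the motion, applies ($\hbar=1$)

$$
H=U_0\sum_i n_i+\sum_{i<j}V(\mathbf r_i-\mathbf r_j)\,n_in_j,\qquad n_i=\tfrac12+s_i^z. \tag{1}
$$

We require only that $V$ is even and satisfies

$$
0\le V(\mathbf r)\le \frac{C_VJ_0}{1+|\mathbf r/r_c|^6},\qquad V(\mathbf r)\ge J_0\ \text{ for }|\mathbf r|\le r_c. \tag{2}
$$

Up to a constant, the number of neighbors is $N_c=N(r_c/L)^d$. The spins start polarized along $\hat{\mathbf x}$. We evaluate $\xi^2=N(\Delta S_z)^2/\langle S_x\rangle^2$ in the state averaged over the thermal distribution. If $V$ has the opposite sign, the same sequence squeezes $S_y$ instead.

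**Theorem 1.** *Fix $\varepsilon>0$, $d$, $\kappa$, $C_V$, and the trap frequency ratios. There are constants $N_0$ and $C_0$ such that the following holds for $N\ge N_0$ and $C_0\ln N\le N_c\le N$. A sequence of $M\le N^\varepsilon$ dressing pulses interleaved with global rotations, independent of the atomic positions and velocities, produces*

$$
\xi^2\le 60/N. \tag{3}
$$

*Its total dressing time is $\tau_{\rm int}\le N^\varepsilon/(N_cJ_0)$, and it lasts at most $N^\varepsilon$ trap periods.*

To see the role of the trap, note that half a period inverts every position and so restores every coupling. Two pulses separated by this interval, combined with a spin echo, cancel the terms linear in $s_i^z$. With global rotations they give the gate

$$
\exp\Big[-it\sum_{i<j}J^{(\gamma)}_{ij}(\mathbf e\cdot\mathbf s_i)(\mathbf e\cdot\mathbf s_j)\Big],\qquad t\ge0, \tag{4}
$$

for any axis $\mathbf e$. The matrix $J^{(1)}$ is set by the initial positions. Starting a quarter period later gives a second matrix $J^{(2)}$, set by the initial velocities. We allot one trap period to each gate. For the clouds of Ref. [4], a quarter of the axial period is about 0.8 ms, longer than the 100 μs delay used there to clear contaminant Rydberg atoms.

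The sum $J=\sum_\gamma J^{(\gamma)}$ is characterized by its mean-field strength and its Laplacian gap,

$$
\chi=\frac{1}{N-1}\sum_{i<j}J_{ij},\qquad
\lambda=\min_{\sum_i\phi_i=0}\frac{\sum_{i<j}J_{ij}(\phi_i-\phi_j)^2}{\sum_i\phi_i^2}. \tag{5}
$$

For stationary atoms, long-wavelength spin waves give $\lambda/\chi\lesssim(r_c/L)^2$. No spin wave can vary slowly among both the position neighbors and the velocity neighbors. We show in the supplement that the combined graph has $\lambda/\chi$ bounded below by a constant, with high probability.

A large gap alone does not imply Eq. (3). A Heisenberg-limited state covers a finite arc of the Bloch sphere but has an angular width of order $1/N$. Even small nonlinear corrections to the twisting can bend this arc by more than its width. Our second result removes these corrections, along with leakage from the symmetric subspace, to any fixed order. Let $\Pi$ project onto that subspace, and let $H_{\rm ct}=(S_yS_z+S_zS_y)/N$.

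**Theorem 2.** *Fix $q$, $b$, and $\varepsilon>0$. For large $N$ and any $0<\tau\le(\ln N)^b/\Lambda$, there is a sequence of at most $N^\varepsilon$ gates (4), each of duration at most $1/\Lambda$, with the following property. Let $J^{(1)},\dots,J^{(q)}$ be any nonnegative symmetric matrices whose sum has row sums at most $\Lambda$ and gap $\lambda\ge\Lambda/(\ln N)^b$. Then, up to a global phase, the propagator $U$ of the sequence satisfies*

$$
\big\|\big(U-e^{-i\chi\tau H_{\rm ct}}\big)\Pi\big\|\le N^{-3}. \tag{6}
$$

The sequence is built in four layers from pulses of small area $\eta$.

1. Concatenated decoupling [17] turns Ising gates into a rotation-invariant exchange step.
2. A weak Ising gate is interleaved with the exchange steps and ramped slowly on and off. The state returns to the symmetric subspace with a phase that depends on $S_z$.
3. Rotated copies of this ramp supply its inverse, as in universal refocusing [20]. Richardson extrapolation in the ramp amplitude then leaves pure one-axis twisting, of either sign.
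4. A Suzuki product formula [21] combines twists about two axes into countertwisting.

The main difficulty is in the second layer. The perturbation is extensive, so its norm far exceeds the gap. Adiabatic expansions for extended systems [18] handle this through lattice locality, which an expander lacks. We instead invert the exchange Hamiltonian using the classical process that swaps atoms at rates $J_{ij}$. This process never increases the number of spins on which an operator acts, and it relaxes at rate $\lambda$ [19].

Theorem 1 follows by choosing $\chi\tau\approx\frac12\ln N$. The constant 60 comes from a simple bound on ideal countertwisting, whose numerical optimum is about $3.9/N$ [11].

The speedup is consistent with causality because the atoms carry the correlations across the cloud while the light is off. At fixed temperature the trap period is proportional to $L$, so the sequence lasts a time $O(LN^\varepsilon)$, compared with $L^2\ln N$ in Ref. [11]. For a strictly finite interaction range and a fixed minimum pulse spacing, any sequence needs a time of order $L$.

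Theorem 2 also gives $\xi^2\le60/N$ in time $O(LN^\varepsilon)$ on a static nearest-neighbor lattice whose bonds can be switched individually. With that control, it answers the short-range case of the question in Ref. [11] up to the factor $N^\varepsilon$. Preparation at the light-cone speed with site-resolved control was previously known for Greenberger-Horne-Zeilinger states [22].

These results concern scaling. The constants grow rapidly as $\varepsilon$ decreases, and we claim no improvement on the measured squeezing at $N=200$. The model omits anharmonicity, collisions, mechanical effects of the light, multibody dressing terms, and control errors. It also omits decay. If each atom scatters at rate $\Gamma$ while the light is on, a union bound preserves Eq. (3) when $N^3\Gamma\tau_{\rm int}\ll1$. We have not proved a sharper tolerance.

Within this model, neither the interaction range nor the density profile prevents Heisenberg scaling or imposes a polynomial cost in dressing time. A natural next step is to test low-order versions of the sequence in existing microtraps, where the quarter-period timing needs no additional optical control.

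---

# Supplemental Material

This supplement contains the proofs. Section I establishes the properties of the coupling graph of the thermal cloud. Section II constructs the pulse sequence and proves Theorem 2. Section III bounds the squeezing, completes the proof of Theorem 1, and derives the statements about causality and static lattices. The symbols $c$ and $C$ denote positive constants that depend only on the fixed parameters and may change from line to line.

## I. COUPLING GRAPH OF THE THERMAL CLOUD

We show that, with probability $1-O(N^{-3})$,

$$
\max_i\sum_jJ_{ij}\le CN_cJ_0,\qquad \lambda\ge cN_cJ_0,\qquad \Big|\frac{\chi}{\mathrm E[\chi]}-1\Big|\le\frac1{\ln^2N}. \tag{S1}
$$

### A. Phase-space cells

Multiply each Cartesian coordinate by its trap frequency divided by $\omega$. Let $\mathbf x_i$ and $\mathbf y_i$ be the rescaled positions of atom $i$ at times $0$ and $\pi/2\omega$. Because the frequency ratios are odd, the components of $\omega\mathbf y_i$ equal those of the initial velocity up to signs. The energy is therefore proportional to $|\mathbf x|^2+|\mathbf y|^2$. The points $(\mathbf x_i,\mathbf y_i)$ are independent, with a density between $cL^{-2d}$ and $CL^{-2d}$ on the ball $|\mathbf x|^2+|\mathbf y|^2\le L^2$. Equation (2) still holds in these coordinates with a larger $C_V$.

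Tile each of the two snapshots with cubes of diameter $r_c/100\le L/100$. Call a cell *core* if it meets the ball of radius $L/\sqrt2$, and *inner* if it lies inside the ball of radius $L/2$. The following facts are immediate.

- Every atom lies in a core cell in at least one snapshot.
- The number $\mathcal N$ of core cells is of order $N/N_c$, and a constant fraction of them are inner.
- A core cell times an inner cell lies inside the phase-space ball, since $0.72^2+0.5^2<1$. It therefore has probability at least $c/\mathcal N^2$.

Take $C_0$ large. By the Chernoff bound, with probability $1-O(N^{-3})$ every cell holds at most $CN_c$ atoms and every core cell holds at least $cN_c$. Summing Eq. (2) over cells gives the first bound in Eq. (S1).

### B. Spectral gap

Form a bipartite multigraph whose vertices are the core cells $\alpha$ of the first snapshot and $\beta$ of the second. Draw an edge for each atom that is in a core cell in both snapshots.

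Take a function $(f_\alpha,f'_\beta)$ on the vertices, and let $m$ and $m'$ be the means of $f$ and $f'$ over inner cells. The expected Laplacian quadratic form is at least

$$
\frac{cN}{\mathcal N^2}\Big[\sum_{\alpha}\sum_{\beta\ \rm inner}+\sum_{\alpha\ \rm inner}\sum_{\beta}\Big](f_\alpha-f'_\beta)^2
\ \ge\ cN_c\Big[\sum_\alpha(f_\alpha-m')^2+\sum_\beta(f'_\beta-m)^2\Big], \tag{S2}
$$

by Jensen's inequality. The same inequality gives $\mathcal N(m-m')^2\le C\sum_\alpha(f_\alpha-m')^2$, so we may replace $m$ by $m'$ at the cost of a constant. The expected Laplacian thus has gap at least $cN_c$.

We now use the matrix Chernoff bound [23]. Consider a sum of independent positive semidefinite $D\times D$ matrices of norm at most $R$, whose expectation has least eigenvalue $\mu$. Its least eigenvalue falls below $\mu/2$ with probability at most $De^{-\mu/8R}$. Apply this with $R=2$ on the complement of the constant function. The multigraph then has gap at least $cN_c$ with probability $1-O(N^{-3})$.

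Given a function $\phi$ on the atoms, let $f$ and $f'$ be its cell means, and set

$$
\mathcal V=\sum_\alpha\sum_{i\in\alpha}(\phi_i-f_\alpha)^2+\sum_\beta\sum_{i\in\beta}(\phi_i-f'_\beta)^2.
$$

Atoms sharing a cell are coupled by at least $J_0$, so

$$
\sum_{i<j}J_{ij}(\phi_i-\phi_j)^2\ge cN_cJ_0\,\mathcal V. \tag{S3}
$$

The edge belonging to atom $i$ satisfies $(f_\alpha-f'_\beta)^2\le2(\phi_i-f_\alpha)^2+2(\phi_i-f'_\beta)^2$. The quadratic form of the multigraph is therefore at most $2\mathcal V$. Its gap then supplies a constant $m_0$ with

$$
N_c\Big[\sum_\alpha(f_\alpha-m_0)^2+\sum_\beta(f'_\beta-m_0)^2\Big]\le C\mathcal V.
$$

Every atom is in some core cell, and each cell holds at most $CN_c$ atoms. Hence $\sum_i(\phi_i-m_0)^2\le C\mathcal V$. With Eq. (S3), this proves $\lambda\ge cN_cJ_0$.

### C. Fluctuations of the mean-field interaction

The trace of the Laplacian gives $\chi\ge\lambda/2$, so $\mathrm E[\chi]\ge cN_cJ_0$. Let $\delta_{ij}=J_{ij}-\mathrm E[J_{ij}]$. We have $|\delta_{ij}|\le CJ_0$, and the mean of $|\delta_{ij}|$ conditioned on atom $i$ is at most $CJ_0N_c/N$.

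Expand $\mathrm E[(\sum_{i<j}\delta_{ij})^8]$ over multigraphs with eight edges. Each term factorizes over connected components. It vanishes if a component has only one edge, so at most four components occur. For a component with $v$ vertices and $e$ edges, integrate along a spanning tree and sum over vertex labels. The result is at most

$$
N^v(N_c/N)^{v-1}(CJ_0)^e\le N(CN_cJ_0)^e.
$$

The eighth moment of $\chi/\mathrm E[\chi]-1$ is thus $O(N^{-4})$. Markov's inequality gives the last bound in Eq. (S1).

## II. PULSE SEQUENCE

Set $\Lambda=1$ and fix an integer $p\ge3$. In this section, *bounded* means bounded in terms of $q$, $b$, and $p$ alone. Multiples of the identity in a Hamiltonian contribute only global phases and are dropped.

### A. Expansions in the pulse area

Expand an operator in Pauli strings, $O=\sum_\sigma o_\sigma\sigma$. Its *degree* is the largest number of spins on which one string acts, and its local norm is

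$$
\|O\|_*=\max_i\sum_{\sigma\ {\rm acting\ on}\ i}|o_\sigma|.
$$

Then $\|O\|\le N\|O\|_*$. For operators of degrees $k$ and $k'$, counting overlapping strings gives

$$
\|[O,O']\|_*\le2(k+k')\|O\|_*\|O'\|_*. \tag{S4}
$$

Call a Hermitian operator *tame* if its degree is bounded and $\|O\|_*\le(\ln N)^C$ with bounded $C$. Sums, commutators $i[\cdot,\cdot]$, global rotations, and averages over permutations all preserve tameness.

A *series* is a polynomial in $\eta\in[0,1]$ of bounded order, with tame coefficients and no constant term. We write $U\simeq U'$ if the two operators agree, up to a global phase, to within $N\eta^{p+1}(\ln N)^C$ in norm. The first lemma is a standard commutator estimate (cf. Ref. [24]).

**Lemma 1.** *For a bounded number of series $X_l$, we have $\prod_le^{-iX_l}\simeq e^{-iZ}$, where the series $Z$ is the Baker-Campbell-Hausdorff expansion truncated after $\eta^p$.*

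*Proof.* Let $U(\eta)$ be either side, and put $G=i(\partial_\eta U)U^\dagger$. By Duhamel's formula, $G$ is a bounded sum of integrals of derivatives of series, conjugated by exponentials of series. Expand each conjugation by Taylor's formula, innermost first:

$$
\Big\|e^{-iX}Oe^{iX}-\sum_{j<p}\frac{(-i)^j}{j!}\,\mathrm{ad}_X^jO\Big\|\le\frac{\|\mathrm{ad}_X^pO\|}{p!}.
$$

By Eq. (S4), $G$ equals its Taylor polynomial of order $p-1$ up to $N\eta^p(\ln N)^C$. The two sides have the same Taylor polynomial, by the definition of $Z$. Integrating the difference of the generators from $\eta=0$ gives the claim. ∎

### B. Isotropic exchange from Ising gates

**Lemma 2.** *For a series $X$, there is a bounded list of global rotations $R_1=1,R_2,\dots,R_m$ such that*

$$
\prod_{l=1}^mR_le^{-iX}R_l^\dagger\simeq e^{-iX'},
$$

*where $X'$ is a rotation-invariant series. The list depends only on $p$ and on the degree bound for the coefficients of $X$. The first-order coefficient of $X'$ is $m$ times the rotational average of that of $X$.*

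*Proof.* An operator of degree $k$ is a sum of spherical tensors of rank $\ell\le k$. Let $\mathcal C$ average over rotations about $\hat{\mathbf z}$ by multiples of $2\pi/(k+1)$. It keeps only the components with zero magnetic number. On rank $\ell$,

$$
\mathcal C\,R_y(\theta)\,\mathcal C=P_\ell(\cos\theta)\,\mathcal C,
$$

where $P_\ell$ is the Legendre polynomial. Choose $\cos\theta_\ell$ to be a root of $P_\ell$. Then $\mathcal CR_y(\theta_k)\mathcal C\cdots R_y(\theta_1)\mathcal C$ removes all ranks $1,\dots,k$. It is an equal-weight average over a finite list of rotations. Multiplying the list by the inverse of its first entry preserves this property and puts the identity first.

Suppose the coefficients of $X$ below order $j$ are invariant. Take the product of the rotated copies of $e^{-iX}$ over such a list. The copies differ only at order $\eta^j$ and above. The lower coefficients are therefore multiplied by the length of the list, and the coefficient of $\eta^j$ becomes that multiple of its rotational average. Repeat for $j=1,\dots,p$, using Lemma 1 each time. ∎

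Let $I=\sum_{i<j}J_{ij}s_i^zs_j^z$, so that $e^{-itI}$ is a product of $q$ commuting gates. Let $\pi_{ij}$ swap spins $i$ and $j$, and define

$$
K=\sum_{i<j}J_{ij}(\pi_{ij}-1).
$$

The rotational average of $I$ is $K/6$ up to a constant. Applying Lemma 2 to the series $6\eta I/m$ gives a bounded sequence of gates with propagator

$$
U_{\rm ex}\simeq e^{-iX},\qquad X=\eta K+O(\eta^2), \tag{S5}
$$

where $X$ is rotation invariant. The symmetric subspace is the only copy of spin $N/2$, so any rotation-invariant operator acts on it as a scalar.

### C. Elimination of noncollective couplings

Write $\overline O$ for the average of $O$ over all permutations of the atoms.

**Lemma 3.** *For each degree bound there is a linear map $\mathcal B$, taking tame operators to tame operators and commuting with global rotations, such that*

$$
\big(O+i[\mathcal B(O),K]\big)\Pi=\overline O\,\Pi,\qquad \Pi\,\mathcal B(O)\,\Pi=0. \tag{S6}
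$$

*Proof.* Let $O$ have degree at most $k$, and define

$$
\mathcal LO=\sum_{i<j}J_{ij}(\pi_{ij}O\pi_{ij}-O).
$$

The map $e^{t\mathcal L}$ is a convex combination of permutations. It therefore increases neither the degree nor the local norm.

Caputo, Liggett, and Richthammer [19] proved that, for any nonnegative weights, the random walk on the symmetric group with transposition rates $J_{ij}$ has the same gap $\lambda$ as the graph Laplacian. Every irreducible representation occurs in that walk. Hence the Pauli coefficients of $e^{t\mathcal L}O-\overline O$ decay at least as fast as $e^{-\lambda t}$ in the Euclidean norm. There are at most $(4N)^k$ such coefficients, so

$$
\|e^{t\mathcal L}O-\overline O\|_*\le\min\big\{2,\ N(4N)^{k/2}e^{-\lambda t}\big\}\,\|O\|_*.
$$

It follows that

$$
Y=\int_0^\infty\big(e^{t\mathcal L}O-\overline O\big)\,dt
$$

is tame, with $\|Y\|_*\le C\lambda^{-1}(\ln N)\|O\|_*$. It satisfies $\mathcal LY=\overline O-O$ and $\overline Y=0$. Since $\pi_{ij}\Pi=\Pi$,

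$$
KY\Pi=(\overline O-O)\Pi,\qquad \Pi Y\Pi=0. \tag{S7}
$$

We need a Hermitian operator that acts on symmetric states as $iY$. Consider the tame operator $A=N^{-1}\sum_{i<j}(1-\pi_{ij})$. On total spin $N/2-r$ it has eigenvalue $a_r=r(N+1-r)/N$. Since $Y$ contains tensors of rank at most $k$ and $\Pi Y\Pi=0$, the range of $Y\Pi$ lies in the sectors $1\le r\le k$.

Let $h$ be the odd real polynomial of degree at most $2k-1$ with $h(a_r)=1$ for these $r$. Its coefficients are bounded because $a_r\to r$. Set

$$
\mathcal B(O)=i\,h(\mathrm{ad}_A)\,Y.
$$

This operator is Hermitian because $h$ is odd, and it is tame by Eq. (S4). Since $A\Pi=0$, we have $\mathcal B(O)\Pi=ih(A)Y\Pi=iY\Pi$. Thus $i[\mathcal B(O),K]\Pi=KY\Pi$, and Eq. (S7) gives Eq. (S6). Every operation used commutes with global rotations. ∎

### D. Adiabatic twisting

Let $\nu=\eta^{-2}$ be an integer, and let $g(u)=[u(1-u)]^p$. For a bounded amplitude $a\ge0$, define the ramp

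$$
W(a)=\prod_{l=0}^{\nu-1}U_{\rm ex}\,e^{-i\eta^3a\,g(l\eta^2)I}, \tag{S8}
$$

with later factors on the left. It contains $O(\eta^{-2})$ gates.

**Lemma 4.** *Up to a global phase and an error $N\eta^{p-1}(\ln N)^C$,*

$$
W(a)\Pi=e^{-iF(a)}\Pi,\qquad F(a)=\sum_{k=1}^{k_0}a^kF_k. \tag{S9}
$$

*Here $k_0$ is bounded, and each $F_k$ is a permutation-invariant series commuting with $S_z$. On the symmetric subspace,*

$$
F_1=\Theta\,\chi S_z^2/N,\qquad \Theta=\eta^3\sum_{l=0}^{\nu-1}g(l\eta^2). \tag{S10}
$$

*Proof.* We construct $B(u)=\sum_{j=2}^{p-1}\eta^jB_j(u)$ and $D(u)=\sum_{j=3}^p\eta^jD_j(u)$ such that

$$
e^{iB(u+\eta^2)}\,e^{-iX}e^{-i\eta^3ag(u)I}\,e^{-iB(u)}=e^{-i[X+D(u)]} \tag{S11}
$$

holds as a power series through order $\eta^p$, with each $D_j$ preserving the symmetric subspace.

Write the left side as $e^{-iZ}$. For $B=0$, the difference $Z-X$ starts at order $\eta^3$. Suppose that $B_2,\dots,B_{j-2}$ have been chosen, and let $O_j(u)$ be the coefficient of $\eta^j$ in $Z-X$. Now add $\eta^{j-1}B_{j-1}$ to $B$. Shifting its argument by $\eta^2$, or commuting it with the earlier terms of $B$, costs at least $\eta^{j+1}$. Through order $\eta^j$, its only effect is therefore to add $i\eta^j[B_{j-1},K]$ to $Z$. Choose

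$$
B_{j-1}=\mathcal B(O_j),\qquad D_j=O_j+i[B_{j-1},K].
$$

By Lemma 3, $D_j\Pi=\overline{O_j}\,\Pi$.

By induction, $O_j$ and $B_{j-1}$ are polynomials in the derivatives $ag^{(r)}(u)$ with $r\le j-3$. Their coefficients are tame and commute with $S_z$. They have no constant term, because they vanish at $a=0$. Since $g$ has zeros of order $p$ at both ends, $B(0)=B(1)=0$.

Lemma 1 turns Eq. (S11) into a norm estimate for each of the $\nu$ steps. In their product, the factors $e^{\pm iB}$ cancel. On the symmetric subspace, $X$ is a scalar and the operators $\overline{O_j}(u)$ are all diagonal in the $S_z$ basis. This gives Eq. (S9) with

$$
F(a)=\sum_{l=0}^{\nu-1}\sum_{j=3}^p\eta^j\,\overline{O_j}(l\eta^2).
$$

Summing a polynomial in $l\eta^2$ over $l$ gives $\eta^{-2}$ times a polynomial in $\eta^2$. Hence $F(a)$ is a series.

To find the linear term, differentiate Eq. (S11) at $a=0$ and multiply by $\Pi$ on both sides. The terms containing $B$ vanish, because $\Pi B\Pi=0$ and $X$ is a scalar on the symmetric subspace. What remains is

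$$
\Pi\,\partial_aD\,\Pi=\eta^3g(u)\,\Pi I\Pi.
$$

Since $\overline I=\chi S_z^2/N$ up to a constant, Eq. (S10) follows. ∎

### E. Synthesis of countertwisting

In this subsection all operators act on the symmetric subspace. Each ideal operation preserves that subspace, so the errors of successive operations add.

First apply Lemma 2 to $F(a)$. The resulting invariant operator is a scalar, and $R_1=1$. Therefore

$$
\prod_{l=2}^mR_lW(a)R_l^\dagger
$$

implements $e^{+iF(a)}$ using only gates of positive duration. We use this sequence wherever a negative power of $W(a)$ appears.

Next choose integers $z_1,\dots,z_{k_0}$ such that

$$
z\equiv\sum_lz_l\,l>0,\qquad \sum_lz_l\,l^k=0\quad(2\le k\le k_0).
$$

They exist because the matrix $(l^k)$ is invertible over the rationals. The $F_k$ commute on the symmetric subspace, so for $0\le a\le1$,

$$
\prod_{l=1}^{k_0}W(la)^{\pm z_l}\quad\text{implements}\quad \exp\big(\mp i\,az\Theta\,\chi S_z^2/N\big). \tag{S12}
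$$

The number $\Theta\ge c\eta$ is known and does not depend on the couplings. Conjugating by a rotation, we obtain $\exp[-it\chi(\mathbf e\cdot\mathbf S)^2/N]$ for any axis and any $|t|\le c\eta$. Each such twist uses $O(\eta^{-2})$ gates and has error at most $N\eta^{p-1}(\ln N)^C$.

Finally, write

$$
H_{\rm ct}=\frac1N\Big(\frac{S_y+S_z}{\sqrt2}\Big)^2-\frac1N\Big(\frac{S_y-S_z}{\sqrt2}\Big)^2.
$$

Suzuki's formulas [21] reproduce the exponential of a sum of two operators through order $p$, using a bounded number of exponentials of the summands with bounded real coefficients. Divide $\tau$ into $O(1+\tau/\eta)$ equal steps, each a small enough multiple of $\eta$ that Eq. (S12) supplies every factor. Lemma 1 bounds the error of each step.

The full sequence has at most $\eta^{-3}(\ln N)^C$ gates, each of duration $O(\eta)$. Its error is at most $N\eta^{p-2}(\ln N)^C$. Choose

$$
\nu=\lceil N^{\varepsilon/2}\rceil,\qquad p>2+16/\varepsilon.
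$$

For large $N$, the number of gates is below $N^\varepsilon$ and the error is below $N^{-3}$. No rotation or duration depends on the individual couplings. This proves Theorem 2. ∎

## III. SQUEEZING DYNAMICS

### A. Spin squeezing by countertwisting

The Heisenberg scaling of ideal countertwisting is well known from numerical work [1]. We include a proof of the bound we need.

**Lemma 5.** *Let $\psi(t)=e^{-itH_{\rm ct}}\psi(0)$, with $\psi(0)$ polarized along $\hat{\mathbf x}$. For $1\le e^{2t}\le N/2$,*

$$
\langle S_z^2\rangle\le\tfrac94\sqrt e\,Ne^{-2t},\qquad \langle S_x\rangle\ge3N/8. \tag{S13}
$$

*Proof.* Put $\hat n=N/2-S_x\ge0$, $\psi_y=S_y\psi$, and $\psi_z=S_z\psi$. The spin commutation relations give

$$
\begin{aligned}
\dot\psi_y&=(-iH_{\rm ct}+1-2\hat n/N)\,\psi_y-i\psi_z/N,\\
\dot\psi_z&=(-iH_{\rm ct}-1+2\hat n/N)\,\psi_z-i\psi_y/N.
\end{aligned} \tag{S14}
$$

In the eigenbasis of $\hat n$, the Hamiltonian connects $n$ only to $n\pm2$, with

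$$
|\langle n+2|H_{\rm ct}|n\rangle|=\frac{\sqrt{(n+1)(n+2)(N-n)(N-n-1)}}{2N}\le\frac{2n+3}{4}.
$$

For $\mu\ge0$, the Hermitian part of $e^{\mu\hat n}(-iH_{\rm ct})e^{-\mu\hat n}$ has matrix elements of these magnitudes times $\sinh2\mu$. Bounding its quadratic form by its absolute row sums shows that it is at most $(\hat n+1)\sinh2\mu$.

Choose

$$
\tanh\mu(t)=\Big(\frac12+\frac1N\Big)e^{-2t}-\frac1N.
$$

On the stated interval, $\mu\ge0$ and $\dot\mu\le-\sinh2\mu-2/N$. Define

$$
y=e^{-t}\|e^{\mu\hat n}\psi_y\|,\qquad z=e^{t}\|e^{\mu\hat n}\psi_z\|.
$$

When we differentiate these using Eq. (S14), the terms proportional to $\hat n$ have a nonpositive sum. This leaves

$$
\dot y\le y\sinh2\mu+e^{-2t}z/N,\qquad \dot z\le z\sinh2\mu+e^{2t}y/N.
$$

Initially $y=z=e^{\mu(0)}\sqrt N/2$, with $e^{2\mu(0)}=3$. Also $\int\sinh2\mu\,dt\le\mu(0)$ and $\int e^{2t}dt/N\le1/4$. Grönwall's inequality gives $\max(y,z)\le\frac32e^{1/4}\sqrt N$, which proves the first bound.

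Equation (S14) also gives $d\langle S_y^2\rangle/dt\le2\langle S_y^2\rangle+\frac12$, so $\langle S_y^2\rangle\le(N+1)e^{2t}/4$. Integrating $d\langle S_x\rangle/dt=2\langle S_z^2-S_y^2\rangle/N$ then yields

$$
\langle S_x\rangle\ge\frac N2-\frac{(N+1)(e^{2t}-1)}{4N}\ge\frac{3N}{8}.\qquad∎
$$

### B. Thermal average

Apply Theorem 2 with $q=b=2$, exponent $\varepsilon/2$, $\Lambda=CN_cJ_0$, and

$$
\tau=\frac{\ln(0.475N)}{2\,\mathrm E[\chi]}.
$$

When Eq. (S1) holds and $N$ is large, the hypotheses are met and $0.45N\le e^{2\chi\tau}\le N/2$. Lemma 5 then gives $\langle S_z^2\rangle\le8.25$ and $\langle S_x\rangle\ge3N/8$ for the ideal state.

The error in Eq. (6) and the probability that Eq. (S1) fails are both $O(N^{-3})$. They change the averaged moments by $O(1/N)$. Therefore

$$
N\xi^2\le8.25\times\frac{64}{9}+o(1)<60.
$$

Each gate uses two pulses, a dressing time of at most $1/\Lambda$, and one trap period. This proves Theorem 1. ∎

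### C. Causal limit on the duration

Suppose that $V$ vanishes beyond a distance $r_0$, and let $v=\omega L$ be the largest atomic speed. Consider any sequence of $M$ pulses and global rotations lasting a time $t$. Each pulse consists of commuting terms and extends the support of an operator by at most $r_0$. For given orbits, two atoms that end up farther apart than $2(Mr_0+vt)$ are therefore uncorrelated.

Apply $|\langle S_x\rangle|\le2\Delta S_y\Delta S_z$ to each set of orbits, and average with the Cauchy-Schwarz inequality. The density is at most $CN/L^d$, so

$$
\xi^{-2}\le\frac{4\,\mathrm E[(\Delta S_y)^2]}{N}\le1+CN\Big(\frac{Mr_0+vt}{L}\Big)^d. \tag{S15}
$$

Heisenberg scaling thus requires $Mr_0+vt\ge cL$. For $L\gg r_0$ and pulses spaced by at least $\tau_d$, this means $t\ge cL/(v+r_0/\tau_d)$. The sequence of Theorem 1 lasts at most $2\pi N^\varepsilon L/v$.

### D. Static lattices

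Consider $N=L^d$ stationary spins with global rotations and nearest-neighbor Ising couplings that can be switched on for any set of disjoint bonds. Choose a graph on the spins with bounded degree and a gap bounded below [25]. Split its edges into a bounded number $q$ of matchings.

Any permutation of the lattice takes $O(L)$ layers of nearest-neighbor swaps [26]. Each matching can therefore be moved onto disjoint lattice bonds and back in $O(L)$ layers. A layer consists of three Ising gates, since $\pi_{ij}\propto\prod_{w=x,y,z}e^{-i\pi s_i^ws_j^w}$. Each gate of Theorem 2 thus takes time $O(L)$, and Lemma 5 gives $\xi^2\le60/N$ in time $O(LN^\varepsilon)$.

Conversely, correlations generated from a product state are exponentially small outside a linear light cone [27]. The first inequality in Eq. (S15) then shows that a time of order $L$ is necessary.
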